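\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand\Tm{T_{max}}
\newcommand\R{\mathbb{R}}
\newcommand\cE{\mathcal{E}}
\newcommand\cA{\mathcal{A}}
\newcommand\cD{\mathcal{D}}
\newcommand\bOmega{\overline\Omega}
\DeclareMathOperator{\capa}{Cap}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Diffusion-driven convergence to equilibrium measures]{Diffusion-driven convergence to equilibrium measures in a reaction-diffusion-ODE system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the large time behavior of almost all solutions of the Gray--Scott system with a non-diffusing activator, in every dimension and for every order $p>1$ of autocatalysis. Classical solutions of this system may blow up. We show that they have a unique global continuation. We then prove that, after an arbitrarily small random perturbation of the data in any space $C^k$, the activator almost surely either dies out uniformly or converges to a fixed multiple of the equilibrium measure of a set with zero volume and positive capacity. Under an explicit condition on the supply rate, only the second case occurs near the Turing-unstable constant state. The limit is a sum of Dirac masses with explicit weights in dimension one, and it has no atoms in higher dimensions.

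\medskip

{\bf Keywords:} reaction-diffusion-ODE systems; Turing instability; continuation after blow-up; mass concentration; equilibrium measure.
\end{abstract}
\maketitle

\section{Introduction}

In the theory of Turing \cite{T52}, diffusion destabilizes a constant steady state, and small random disturbances grow into a pattern. To understand a model of this kind one has to know what the disturbed solution converges to. The usual answer, a smooth stable steady state, is not available when the autocatalytic component does not diffuse. In such {\it reaction-diffusion-ODE systems} the mechanism that destabilizes the constant state destabilizes the regular non-constant ones as well \cite{MKS17,CMKS22}. If the kinetics exhibit hysteresis, stable patterns with jumps may take their place \cite{HMT17,CKMS}. For the Gray--Scott kinetics, however, the discontinuous steady states are also linearly unstable \cite{CMK}.

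What is known about the dynamics in the latter situation points to concentration. Marciniak-Czochra, Karch, Suzuki and Zienkiewicz \cite{MKSZ16} constructed solutions which blow up at one point although their mass stays bounded, and asked whether these solutions can be continued; see also \cite{KSZ16,S}. For a related model of carcinogenesis, H\"arting and Marciniak-Czochra \cite{HM14} observed numerically the growth of spikes resembling Dirac masses. Unbounded growth was proved in \cite{MHKS18} for the shadow limit of that model, where the diffusion coefficient is infinite, and it was conjectured there that solutions approach patterns carried by sets of measure zero. Convergence to Dirac masses is known for some nonlocal selection models, such as the one in \cite{BGM16}. We know of no earlier theorem identifying such singular limits for a Turing-unstable reaction-diffusion-ODE system with finite diffusion.

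Here we prove a theorem of this kind for the system of \cite{MKSZ16} with mass action kinetics,
\begin{align}
u_t&=-au+u^pv && \text{for}\quad x\in\bOmega,\quad t>0,\label{eq1}\\
v_t&=D\Delta v-bv-u^pv+\kappa && \text{for}\quad x\in\Omega,\quad t>0,\label{eq2}\\
\partial_\nu v&=0 && \text{for}\quad x\in\partial\Omega,\quad t>0.\label{N}
\end{align}
Throughout, $\Omega\subset\R^n$, $n\geq1$, is a bounded domain with smooth boundary, $p>1$, and $a,b,\kappa,D>0$. The initial data satisfy
\begin{equation}\label{ini}
u(\cdot,0)=u_0\in C(\bOmega),\quad v(\cdot,0)=v_0\in C(\bOmega),\qquad u_0>0,\quad v_0\geq0\quad\text{on }\bOmega.
\end{equation}
For $p=2$ these are the kinetics of Gray and Scott \cite{GS84} and of the vegetation model of Klausmeier \cite{K99}. We obtain the following picture.

\begin{itemize}
\item Each solution has a unique global-in-time continuation, in which the activator is a measure (Theorem \ref{thm:global}). This answers the question from \cite{MKSZ16} for problem \eqref{eq1}--\eqref{ini}.

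\item For every $k\geq0$ and almost all initial data of class $C^k$, either $u\to0$ uniformly, or
$$
u(t)\to\frac{\kappa}{ab}\,\mu_S\qquad\text{and}\qquad v(t)\to\frac\kappa b\,(1-h_S)\qquad\text{as}\quad t\to\infty.
$$
Here $S$ is the set where $u$ tends to infinity. It has zero volume and positive capacity, and $\mu_S$, $h_S$ are its equilibrium measure and equilibrium potential for the operator $-D\Delta+b$. This is our main result, Theorem \ref{thm:main}.

\item If $\kappa$ exceeds an explicit threshold, then almost every small perturbation of the Turing-unstable constant state leads to the second case (Theorem \ref{thm:turing}). For $a\leq b$, this is just the threshold for the existence of that state.
\end{itemize}

\begin{rem}[Dirac masses]
Thus the concentration on null sets expected in \cite{HM14,MHKS18} does occur in system \eqref{eq1}--\eqref{N}, and it is the typical alternative to extinction. The limit is a sum of Dirac masses only for $n=1$. For $n\geq2$ it gives no mass to points, or to any set of Hausdorff dimension less than $n-2$, see Remarks \ref{rem:1d} and \ref{rem:nd}. \qed
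\end{rem}

\begin{rem}[Method]
As in \cite{MKSZ16}, we solve \eqref{eq1} explicitly in terms of a time integral of $v$. We treat this integral as the solution of an obstacle problem with obstacle $u_0^{1-p}$, in the spirit of the Baiocchi transformation \cite{B72}. The activator survives exactly on the contact set at $t=\infty$. The proof then has two main steps.

First, at typical points of a large contact set the integral has one derivative more than the obstacle. Since the two functions agree there, the contact set of a typical obstacle has to be small. Regularity is measured by polynomial approximation at a point, as in the work of Calder\'on and Zygmund \cite{CZ61}. Second, $v_t$ satisfies a one-sided estimate reminiscent of that of Aronson and B\'enilan \cite{AB79}. If the contact set is small, this estimate makes $v$ nonincreasing in time up to an exponentially small error, which replaces a Lyapunov function. \qed
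\end{rem}

\begin{rem}[Scope]
Some initial data have to be excluded, because the problem has smooth positive steady states. The paper \cite{MKSZ16} allows general rates $u^pf(v)$, whereas our proofs use $f(v)=v$. We do not give a formula for $S$ in terms of the initial data. \qed
\end{rem}

\section{Global-in-time solutions beyond blowup}\label{sec:global}

We put
$$
q=p-1,\qquad\lambda=qa,\qquad w_0=u_0^{-q},\qquad X=H^1(\Omega)\cap C(\bOmega).
$$
Let $\cA=-D\Delta+b$ with the Neumann condition, and let
$\cE(g,\psi)=\int_\Omega(D\nabla g\cdot\nabla\psi+bg\psi)\,dx$. We use standard linear parabolic theory \cite{LSU,QS07}, in particular the estimate
\begin{equation}\label{semi}
\|e^{-t\cA}g\|_\infty\leq Ce^{-bt}\big(1+t^{-\frac n{2r}}\big)\|g\|_r\qquad\text{for}\quad t>0,\quad 1\leq r\leq\infty.
\end{equation}

Problem \eqref{eq1}--\eqref{ini} has a unique nonnegative classical solution on a maximal interval $[0,\Tm)$. It depends continuously on the data, and $u$ is unbounded if $\Tm<\infty$; see \cite[Sec.~2]{MKSZ16} for the construction. The function $w=u^{-q}$ solves $w_t=\lambda w-qv$. Hence, with
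\begin{equation}\label{Z}
Z(x,t)=q\int_0^te^{-\lambda s}v(x,s)\,ds,\qquad\phi=w_0-Z,
\end{equation}
we have
\begin{equation}\label{uw}
w=e^{\lambda t}\phi,\qquad u=e^{-at}\phi^{-1/q}.
\end{equation}
Blow-up means that $\phi$ reaches zero. After that time we keep \eqref{Z}--\eqref{uw} and the balance law for $u+v$, and we allow mass to accumulate where $\phi=0$.

\begin{definition}\label{def}
A {\it generalized solution} of \eqref{eq1}--\eqref{ini} is a pair $(U,v)$ with the following properties.

(i) The function $v$ is nonnegative and bounded, and it belongs to $C([0,\infty);L^2(\Omega))$ and to $L^2_{loc}([0,\infty);H^1(\Omega))$.

(ii) The function $\phi$ from \eqref{Z} has a continuous nonnegative representative on $\bOmega\times[0,\infty)$, and $|\{\phi(\cdot,t)=0\}|=0$ for each $t$. We define $w$ and $u\in(0,\infty]$ at every point by \eqref{uw}.

(iii) $U(t)$, $t\geq0$, is a weakly-$*$ continuous family of finite nonnegative measures on $\bOmega$, and $U(t)=u(x,t)\,dx$ on the set $\{\phi(\cdot,t)>0\}$.

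(iv) For all $\psi\in X$ and $t\geq0$,
\begin{equation}\label{weak}
\begin{split}
\int\psi\,dU(t)+\int_\Omega\psi v(t)\,dx&+\int_0^t\Big(a\int\psi\,dU(s)+\cE(v(s),\psi)\Big)ds\\
&=\int_\Omega\psi\,(u_0+v_0+\kappa t)\,dx.
\end{split}
\end{equation}
\end{definition}

\begin{theorem}\label{thm:global}
Problem \eqref{eq1}--\eqref{ini} has exactly one generalized solution. It coincides with the classical solution on $[0,\Tm)$. The map $(u_0,v_0)\mapsto\phi$ is continuous with respect to the supremum norms on $\bOmega$ and on $\bOmega\times[0,\infty)$.
\end{theorem}

We obtain this solution as a limit of classical ones. We shall use the following elementary fact. If $g\in C^2(\bOmega)$ and $\partial_\nu g=0$, then $\Delta g\geq0$ at every minimum point of $g$ in $\bOmega$. Indeed, $\nabla g=0$ at such a point even if it lies on the boundary, so the Hessian is nonnegative there.

\begin{lemma}\label{lem:smooth}
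Assume in addition that $u_0,v_0\in C^\infty(\bOmega)$ and $\partial_\nu u_0=\partial_\nu v_0=0$. Then $\Tm=\infty$, and for all $0\leq t\leq s$,
\begin{gather}
0\leq v\leq\frac\kappa b+e^{-bt}\|v_0\|_\infty,\qquad\int_\Omega u(t)\,dx\leq C,\qquad\int_t^{t+1}\|\nabla v\|_2^2\,d\tau\leq C,\label{basic}\\
\Delta\big(Z(s)-Z(t)\big)\geq-Ce^{-\lambda t},\label{sub}\\
\Big|\frac Dq\Delta Z(t)-e^{-\lambda t}u(t)-pa\int_0^te^{-\lambda\tau}u(\tau)\,d\tau\Big|\leq C.\label{lap}
\end{gather}
The constant $C$ depends on the data only through upper bounds for $\|u_0\|_\infty$ and $\|v_0\|_\infty$.
\end{lemma}

\begin{proof}
We first work on $[0,\Tm)$. The estimates in \eqref{basic} follow, respectively, from the comparison principle, from integrating the sum of \eqref{eq1} and \eqref{eq2}, and from testing \eqref{eq2} with $v$. By \eqref{uw} and the H\"older and Schauder estimates, $v\in C^{2,1}(\bOmega\times[0,\Tm))$. We multiply the identity
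$$
D\Delta v=v_t+bv-\kappa+u^pv
$$
by $e^{-\lambda t}$ and integrate by parts in time. Using $u^pv\geq0$ we get \eqref{sub}, and using $u^pv=u_t+au$ we get \eqref{lap}.

A maximum point of $u(t)$ is a minimum point of $\phi(t)$, and $\partial_\nu\phi=0$. Thus $\Delta Z(t)\leq\Delta w_0$ at this point, and \eqref{lap} gives $\|u(t)\|_\infty\leq C(1+\|\Delta w_0\|_\infty)e^{\lambda t}$. Hence $\Tm=\infty$.
\end{proof}

For general data, let $(u_0^j,v_0^j)$ be data as in Lemma \ref{lem:smooth} which converge uniformly to $(u_0,v_0)$. They can be obtained with the Neumann heat semigroup. We mark the corresponding solutions with the superscript $j$.

\begin{lemma}\label{lem:comp}
A subsequence of $\{\phi^j\}$ converges uniformly on $\bOmega\times[0,\infty)$.
\end{lemma}

\begin{proof}
Since $0\leq Z^j_t\leq Ce^{-\lambda t}$, it suffices to show that the functions $Z^j(\cdot,t)$ are equicontinuous. Fix $\delta>0$ and a smooth $\psi$ with $\partial_\nu\psi=0$ and $|\psi-w_0^j|\leq\delta$ for large $j$. For $\tau>0$ put
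$$
F=Z^j(t)-\psi,\qquad Y=(I-\tau\Delta)^{-1}F,\qquad H=F-Y,
$$
where the resolvent is taken with the Neumann condition. Then $F\leq\delta$, hence $Y\leq\delta$, and $H-\tau\Delta H=-\tau\Delta F$.

At a maximum point of $H$, inequality \eqref{sub} gives $H\leq-\tau\Delta F\leq C_\delta\tau$. Now let $x$ be a minimum point of $H$. If $\phi^j(x,t)<\delta$, then $F(x)>-2\delta$ and $H(x)\geq-3\delta$. Otherwise $u^j(x,s)\leq\delta^{-1/q}$ for all $s\leq t$, because $\phi^j$ is nonincreasing in time. In that case \eqref{lap} gives $H(x)\geq-\tau\Delta F(x)\geq-C_\delta\tau$.

Choosing $\tau=\delta/C_\delta$, we obtain $|Z^j(t)-\psi-Y|\leq3\delta$. By elliptic regularity, the Lipschitz constant of $\psi+Y$ is bounded independently of $j$ and $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
{\it Existence.} Let $\phi^j\to\phi$ as in Lemma \ref{lem:comp}. By \eqref{basic} and the Fatou lemma, $\phi(t)^{-1/q}$ is integrable, so the zero set of $\phi(t)$ is null. On $[0,\Tm)$ the approximations converge to the classical solution. On the set $\{\phi>0\}$ we have $u^j\to u$ locally uniformly. By interior parabolic estimates, a subsequence of $v^j$ converges locally uniformly on $\{\phi>0\}\cap(\Omega\times[0,\infty))$ to a continuous distributional solution $v$ of \eqref{eq2}.

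By dominated convergence, $v^j(t)\to v(t)$ in $L^2$ for each $t$, and $v\in C([0,\infty);L^2)$. Also $v^j\to v$ weakly in $L^2_{loc}([0,\infty);H^1)$. For each $\psi\in X$, identity \eqref{weak} for the approximations is a linear Volterra equation for $\int\psi u^j(t)\,dx$ with convergent data. Since the masses are bounded, $u^j(t)\,dx$ converges weakly-$*$ for each $t$ to a measure $U(t)$, and (i)--(iv) hold.

{\it Uniqueness.} Consider two generalized solutions with the same data. Let
$$
z=(\phi_2-\phi_1)/q,\qquad m=e^{-\lambda t}(U_1-U_2).
$$
On $\{z>0\}$ we have $U_1\geq u_1\,dx\geq u_2\,dx=U_2$, and the reverse inequality holds on $\{z<0\}$. Therefore $\int z(t)\,dm(t)\geq0$. Since $z_t=e^{-\lambda t}(v_1-v_2)$ and $\lambda+a=pa$, identity \eqref{weak} gives, in the dual of $X$,
$$
m+pa\int_0^tm\,ds=-z_t-(\cA+\lambda)z.
$$
We solve this Volterra equation for $m$. With $\zeta(t)=pa\int_0^te^{-pa(t-s)}z(s)\,ds$, the result is
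$$
m+z_t+(\cA+\lambda)z=pa(z-\zeta)+(\cA+\lambda)\zeta.
$$
We test it with $z(t)\in X$ and write $\|z\|_*^2=\cE(z,z)+\lambda\|z\|_2^2$. This yields
$$
\frac d{dt}\|z\|_2^2+\|z\|_*^2\leq C\|z\|_2^2+C\|\zeta\|_*^2\leq C\Big(\|z\|_2^2+\int_0^t\|z\|_*^2\,ds\Big).
$$
By the Gronwall lemma $z=0$, and then $m=0$.

{\it Continuous dependence.} By uniqueness, $\phi^j\to\phi$ uniformly for every sequence of smooth approximating data. For an arbitrary convergent sequence of data the claim follows by a diagonal argument.
\end{proof}

In the limit, the generalized solution satisfies \eqref{basic}, with the mass $U(t)(\bOmega)$ in the second estimate. It satisfies \eqref{sub} in the sense of distributions, also for $s=\infty$.

\begin{rem}
If $u_0\in C^2(\bOmega)$, then $u$ stays finite in $\Omega$ for all times. Indeed, \eqref{lap} gives $\Delta\phi(t)\leq C-qD^{-1}e^{-\lambda t}u(t)$ in the limit. Near an interior zero, $\phi(t)$ would thus be strictly superharmonic and would attain its minimum. For such data, the concentration inside $\Omega$ described below takes infinite time. \qed
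\end{rem}

\section{Large time behavior of almost all solutions}\label{sec:main}

We need some facts from the potential theory of the form $\cE$ on $\bOmega$, see \cite[Sec.~2.1--2.2]{FOT}. Functions in $H^1(\Omega)$ are identified with their quasi-continuous representatives. These are defined quasi-everywhere (q.e.), that is, outside a set of zero capacity, and a sequence converging in $H^1$ has a subsequence converging q.e. For $S\subset\bOmega$,
$$
\capa(S)=\min\{\cE(g,g):g\in H^1(\Omega),\ g\geq1\text{ q.e. on }S\}.
$$
The unique minimizer $h_S$ is the {\it equilibrium potential} of $S$. The {\it equilibrium measure} $\mu_S\geq0$ is defined by $\int\psi\,d\mu_S=\cE(h_S,\psi)$ for $\psi\in X$. If a nonnegative measure $\mu$ satisfies $\int\psi\,d\mu=\cE(h,\psi)$ for some $h\in H^1$ and all $\psi\in X$, then $\mu$ vanishes on sets of zero capacity, and the identity extends to all $\psi\in H^1$.

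Next we describe the perturbation. Fix an integer $k\geq0$ and $\chi\in C_c^\infty((-1,2)^n)$ with $0\leq\chi\leq1$ and $\chi=1$ in a neighborhood of $[0,1]^n$. Let
\begin{equation}\label{noise}
\xi=\sum_{j\geq0}2^{-j(k+1/4)}\sum_{\ell\in\mathbb Z^n}\xi_{j\ell}\,\chi_{j\ell},\qquad\chi_{j\ell}(x)=\chi(2^jx-\ell),
\end{equation}
where the $\xi_{j\ell}$ are independent and uniformly distributed on $[-1,1]$. All realizations of $\xi$ lie in one compact subset of $C^k(\bOmega)$.

\begin{theorem}\label{thm:main}
Let $k\geq0$, let $u_*,v_0\in C^k(\bOmega)$ with $v_0\geq0$, let $\varepsilon>0$, and put $u_0=u_*+\varepsilon\xi$. Almost surely on the event $\{u_0>0\text{ on }\bOmega\}$, the generalized solution of \eqref{eq1}--\eqref{ini} has one of the following two properties.

{\rm(E)} {\rm Extinction.} The solution is classical for all $t>0$, $\|u(t)\|_\infty\leq Ce^{-at}$, and $v(t)\to\kappa/b$ uniformly.

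{\rm(P)} {\rm Singular pattern.} The set $S=\{x\in\bOmega:\lim_{t\to\infty}u(x,t)=\infty\}$ satisfies $|\overline S|=0$ and $\capa(S)>0$, and as $t\to\infty$,
\begin{equation}\label{conv}
\begin{aligned}
U(t)&\to\frac\kappa{ab}\,\mu_S&&\text{weakly-$*$ on }\bOmega,\\
v(t)&\to\frac\kappa b\,(1-h_S)&&\text{in }L^r(\Omega)\text{ for each }r<\infty.
\end{aligned}
\end{equation}
The measure $\mu_S$ is concentrated on $S$ and has mass $\capa(S)$. Moreover, $\sup_xu(x,t)\geq ce^{\gamma t}$ for some $c,\gamma>0$. If $k\geq1$, the Hausdorff dimension of $\overline S$ is less than $n$.
\end{theorem}

\begin{rem}
If $u_*>0$ and $\varepsilon$ is small, then $u_0>0$ for every realization. Since $u_*$ is arbitrary, the exceptional data form a shy subset of $C^k(\bOmega)$ in the sense of Hunt, Sauer and Yorke \cite{HSY92}. This is the meaning of ``almost all'' in the Introduction. The convergence \eqref{conv} itself holds under an explicit deterministic condition on $u_0$, see Lemmas \ref{lem:small} and \ref{lem:conv}. \qed
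\end{rem}

\begin{rem}[Dimension one]\label{rem:1d}
Let $\Omega=(0,L)$ and $\omega=\sqrt{b/D}$. In case (P) the set $S$ is compact, as the proof of Lemma \ref{lem:conv} shows. Let $x_-=\min S$, $x_+=\max S$, and let $(y_i,z_i)$ be the components of $[x_-,x_+]\setminus S$. Outside $S$, the potential $h_S$ solves $h''=\omega^2h$, with $h=1$ on $S$ and $h'=0$ on $\partial\Omega\setminus S$. Since $|S|=0$, we can compute $\cE(h_S,\psi)$ by integrating by parts on each component. The limit of $U(t)$ is therefore
$$
\frac\kappa{a\omega}\Big[\tanh(\omega x_-)\,\delta_{x_-}+\tanh\big(\omega(L-x_+)\big)\,\delta_{x_+}+\sum_i\tanh\frac{\omega(z_i-y_i)}2\,(\delta_{y_i}+\delta_{z_i})\Big].
$$
It is purely atomic even if $S$ is a Cantor set. \qed
\end{rem}

\begin{rem}[Higher dimensions]\label{rem:nd}
For $n\geq2$, sets of $\sigma$-finite $(n-2)$-dimensional Hausdorff measure have zero capacity \cite[Sec.~5.1]{AH96}. The limit in (P) gives no mass to such sets. In particular it has no atoms, and for $k\geq1$ we have $n-2\leq\dim_HS<n$. \qed
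\end{rem}

We prove Theorem \ref{thm:main} through several lemmas. Let $Z_\infty$ and $\phi_\infty=w_0-Z_\infty\geq0$ be the uniform limits of $Z(t)$ and $\phi(t)$ as $t\to\infty$. Put
$$
K=\{x\in\bOmega:\phi_\infty(x)=0\},\qquad V(t)=ae^{\lambda t}\big(Z_\infty-Z(t)\big)=\lambda\int_t^\infty e^{-\lambda(s-t)}v(s)\,ds.
$$
The functions $V(t)$ are continuous on $\bOmega$, and by \eqref{basic} they are bounded in $L^\infty$ and in $H^1$. At every point,
\begin{equation}\label{wV}
w(x,t)=e^{\lambda t}\phi_\infty(x)+V(x,t)/a.
\end{equation}
Thus $u$ is bounded away from zero on the compact set $K$, and it tends to zero locally uniformly outside $K$. Our first aim is the estimate
\begin{equation}\label{H}
|\{\phi_\infty\leq\sigma\}|\leq C\sigma^\gamma\qquad\text{for all}\quad\sigma>0,\quad\text{with some}\quad C,\gamma>0.
\end{equation}

We begin with the condition on the data which will imply \eqref{H}. Let $P_1,\dots,P_m$ be the monomials on $\R^n$ of degree at most $k$, let $\mathbb B$ be the unit ball, and let $\Omega_r=\{x\in\Omega:\dist(x,\partial\Omega)>r\}$. For $g\in C(\bOmega)$, $x\in\Omega_r$ and $y=(y_0,\dots,y_m)\in\mathbb B^{m+1}$ put
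$$
\cD_rg(x,y)=\det\big[\,g(x+ry_i),\ P_1(y_i),\ \dots,\ P_m(y_i)\,\big]_{i=0}^m.
$$
This finite difference annihilates every polynomial $P$ of degree at most $k$, so
\begin{equation}\label{det}
|\cD_rg(x,y)|\leq C\max_i|(g-P)(x+ry_i)|.
\end{equation}
Let $\Theta_r(g)$ be the measure of the set of all $(x,y)\in\Omega_r\times\mathbb B^{m+1}$ such that $|\cD_rg(x,y)|\leq r^{k+3/4}$. We call $g$ {\it $k$-irregular} if there are $C,\delta>0$ such that
\begin{equation}\label{irr}
\Theta_r(g)\leq Cr^\delta\qquad\text{for}\quad r=1,\tfrac12,\tfrac14,\dots
\end{equation}

We shall use the Remez inequality in the form due to Brudnyi and Ganzburg \cite{BG73}. If $B\subset\R^d$ is a convex body, $F\subset B$ has positive measure, and $P$ is a polynomial of degree at most $l$, then
\begin{equation}\label{remez}
\sup_B|P|\leq\big(4d|B|/|F|\big)^l\sup_F|P|.
\end{equation}
The next lemma is a quantitative form of the familiar fact that a typical function is no smoother than its class requires, compare \cite{H94}.

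\begin{lemma}\label{lem:random}
In the setting of Theorem \ref{thm:main}, $w_0$ is almost surely $k$-irregular on the event $\{u_0>0\}$.
\end{lemma}

\begin{proof}
Let $\theta=1/(8k+8)$. The cofactor $\Gamma$ of the entry $g(x+ry_0)$ is a nonzero polynomial in $y_1,\dots,y_m$. By \eqref{remez}, there is $\delta\in(0,1/8)$ such that
$$
|\Gamma(y)|\geq r^{1/8}\qquad\text{and}\qquad|y_0-y_i|\geq r^\theta\quad\text{for}\quad i=1,\dots,m
$$
for all $y$ outside a set of measure $Cr^{2\delta}$. Fix such a $y$ and $x\in\Omega_r$. Take the least $j$ with $3\sqrt n\,2^{-j}<r^{1+\theta}$, and take $\ell$ with $\chi_{j\ell}(x+ry_0)=1$. Then $\chi_{j\ell}(x+ry_i)=0$ for $i\geq1$.

We condition on all coefficients other than $\xi_{j\ell}$. The values of $\xi_{j\ell}$ for which $u_0>0$ form an interval. There $\cD_rw_0(x,y)$ is a monotone function of $\xi_{j\ell}$. Since $u_0\leq C$, the modulus of its derivative is at least
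$$
c\,r^{1/8}\,r^{(1+\theta)(k+1/4)}\geq c\,r^{k+1/2}.
$$
Hence the probability that $u_0>0$ and $|\cD_rw_0(x,y)|\leq r^{k+3/4}$ is at most $Cr^{1/4}$. By the Fubini theorem, the expectation of $\Theta_r(w_0)\mathbf 1_{\{u_0>0\}}$ is at most $Cr^{2\delta}$. So the sum of $r^{-\delta}\Theta_r(w_0)$ over dyadic $r\leq1$ is almost surely finite on $\{u_0>0\}$.
\end{proof}

We also need an interior estimate for the heat equation. We write $(g)_B$ for the mean value of $g$ over a ball $B$. Derivatives $\nabla^j$ are taken in $x$, in the weak sense.

\begin{lemma}\label{lem:heat}
Let $j\geq1$ and $0<\theta<1$. Let $g$ be a bounded continuous solution of $g_t-D\Delta g=F$ in $B_R\times(t-R^2,t]$, with $\nabla g$ integrable and $\nabla^lF$ bounded for $l<j$. Then
\begin{multline*}
R^j\|\nabla^jg(t)\|_{L^\infty(B_{\theta R})}\leq C\min\Big\{\|g\|_\infty,\ \frac1R\int_{t-R^2}^t(|\nabla g(s)|)_{B_R}\,ds\Big\}\\
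+CR^2\sum_{l<j}R^l\|\nabla^lF\|_\infty,
\end{multline*}
where $C=C(n,D,j,\theta)$.
\end{lemma}

\begin{proof}
By scaling, $R=1$. Let $\eta\in C_c^\infty(B_1)$ be equal to one on $B_{(1+\theta)/2}$, and let $g_1$ be the heat potential in $\R^n$ of $\eta F$, starting at time $t-1$. The gradient of the heat kernel has $L^1$-norm $Cs^{-1/2}$ at time $s$. So the derivatives of $g_1$ of order at most $j$ are bounded by the last sum. Both $g-g_1$ and its gradient solve the homogeneous heat equation in $B_{(1+\theta)/2}\times(t-1,t]$. Interior derivatives of such solutions are bounded by their $L^1$-norms.
\end{proof}

The following lemma is the central step.

\begin{lemma}\label{lem:small}
If $u_0,v_0\in C^k(\bOmega)$ satisfy \eqref{ini} and $w_0$ is $k$-irregular, then \eqref{H} holds.
\end{lemma}

\begin{proof}
Let $\beta>\alpha\geq p+1$ be integers to be fixed below, and let $\Lambda=4^N$ with a large integer $N$. Constants $C$ do not depend on $\Lambda$. Put
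\begin{gather*}
\rho=\Lambda^{-\alpha},\qquad r=\Lambda^{-\beta},\qquad I=(\beta-\alpha)N,\\
r_i=4^{-i}\rho,\qquad t_i=\frac{ik\log4}\lambda\qquad\text{for}\quad 0\leq i\leq I.
\end{gather*}
Thus $r_I=r$ and
\begin{equation}\label{scale}
e^{\lambda t_i}r_i^k=\rho^k.
\end{equation}
Let $E=\{\phi_\infty\leq r^{k+1}\}$. It suffices to prove that $|E|\leq C\Lambda^{-1/2}$ for all large $N$.

\smallskip
{\it Step 1. Good points.} By \eqref{basic}, the function
$$
G(x)=\sum_{i=0}^I\Big(u(x,t_i)+\int_{t_i}^\infty e^{-\lambda(s-t_i)}|\nabla v(x,s)|\,ds\Big)
$$
satisfies $\|G\|_1\leq CI$. We call $x_0\in E\cap\Omega_\rho$ {\it good} if the balls $B_i=B(x_0,r_i)$ satisfy
\begin{equation}\label{good}
(G)_{B_i}\leq\Lambda\qquad\text{and}\qquad|E\cap B_i|\geq\Lambda^{-1}|B_i|\qquad\text{for}\quad0\leq i\leq I.
\end{equation}
For fixed $i$, the first condition fails on a set of measure at most $CI/\Lambda$, by the Chebyshev inequality. For the second one, divide $\R^n$ into cubes of diameter $r_i$. If it fails at a point of a cube $Q$, then $|E\cap Q|\leq C|Q|/\Lambda$. Hence the points of $E$ which are not good form a set of measure at most $CI^2/\Lambda+C\rho\leq C\Lambda^{-1/2}$.

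In Steps 2--4 we fix a good point $x_0$. All constants are independent of $x_0$ and $i$. By \eqref{good} and the Poincar\'e inequality,
\begin{equation}\label{osc}
\big(|V(t_i)-(V(t_i))_{B_i}|\big)_{B_i}\leq C\Lambda r_i.
\end{equation}
If $k=0$, then all $t_i$ vanish, and we go directly to Step 4 with $\alpha_1=2$. For $k\geq1$ we prove by induction the following two statements, where $\alpha_1\geq2$ depends only on $k$ and $p$:
\begin{align}
&\sum_{j=1}^kr_i^j\|\nabla^jw(t_i)\|_{L^\infty(B_i)}\leq\Lambda^{-p}&&(0\leq i\leq I),\label{Wi}\\
&\int_{t_i}^{t_{i+1}}\|\nabla^jv(s)\|_{L^\infty(B_{i+1})}\,ds\leq\Lambda^{\alpha_1}r_i^{1-j},\quad j=k,k+1&&(0\leq i<I).\label{Vi}
\end{align}

\smallskip
{\it Step 2. If $i<I$ and \eqref{Wi} holds for the indices $0,\dots,i$, then \eqref{Vi} holds for $i$.}
We first bound $w$ from below. Let $Y=e^{\lambda t_i}(Z(t_{i+1})-Z(t_i))$, so that
$$
w(t_{i+1})=4^k\big(w(t_i)-Y\big).
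$$
We have $\Delta Y\geq-C$ by \eqref{sub}, and $(|\nabla Y|)_{B_i}\leq q\Lambda$ by \eqref{good}. For $x\in B(x_0,r_i/2)$, the mean value inequality and the Poincar\'e inequality give
$$
Y(x)\leq(Y)_{B(x,r_i/2)}+Cr_i^2\leq(Y)_{B_i}+C\Lambda r_i.
$$
By the Jensen inequality, $(w(t_{i+1}))_{B_i}\geq\big((u(t_{i+1}))_{B_i}\big)^{-q}\geq\Lambda^{-q}$. Using \eqref{Wi} and $\Lambda r_i\leq\Lambda^{-p}$, we get
$$
w(x,t_{i+1})\geq\Lambda^{-q}-C\Lambda^{-p}\geq\tfrac12\Lambda^{-q}.
$$
Since $\phi$ is nonincreasing in time, $w(s)\geq4^{-k}w(t_{i+1})$ for $s\in[t_i,t_{i+1}]$. The same argument applies to the earlier indices, whose balls are larger. Thus
\begin{equation}\label{lower}
w\geq c\Lambda^{-q}\qquad\text{on}\quad B(x_0,r_i/2)\times[0,t_{i+1}].
\end{equation}
In particular, $v$ is continuous and solves \eqref{eq2} in this cylinder.

Let $v^0$ solve $v^0_t=D\Delta v^0$ in $\R^n$, starting from a compactly supported $C^k$ extension of $v_0$. Its derivatives of order at most $k$ are bounded, and $\|\nabla^{k+1}v^0(t)\|_\infty\leq Ct^{-1/2}$. Put
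$$
g=v-v^0,\qquad F=\kappa-bv-w^{-p/q}v,
$$
and extend both by zero to $t<0$. Then $g_t-D\Delta g=F$ in $B(x_0,r_i/2)\times(-\infty,t_{i+1}]$. Also, for $0\leq s\leq t_{i+1}$,
\begin{equation}\label{back}
w(s)=e^{\lambda(s-t_i)}w(t_i)-q\int_{t_i}^se^{\lambda(s-\tau)}v(\tau)\,d\tau.
\end{equation}
The factor $e^{\lambda(s-t_i)}$ and the integral of the kernel in \eqref{back} are bounded independently of $i$ and $s$, including for $s<t_i$.

Let $R_j=r_i\big(\frac12-\frac j{4(k+1)}\big)$ for $0\leq j\leq k+1$. We claim that, for $j=1,\dots,k$,
\begin{equation}\label{crude}
r_i^j\big(|\nabla^jv|+|\nabla^jw|\big)\leq C\Lambda^{c_j}\qquad\text{on}\quad B(x_0,R_j)\times[0,t_{i+1}],
\end{equation}
where $c_j$ depends only on $j$ and $p$. Suppose this is known for all orders less than $j$. By \eqref{lower}, the boundedness of $v$ and the chain rule, $r_i^l|\nabla^lF|$ is bounded by a fixed power of $\Lambda$ on $B(x_0,R_{j-1})$ for $0\leq l<j$. Lemma \ref{lem:heat}, with the first term in the minimum, gives the bound for $\nabla^jv$. The bound for $\nabla^jw$ then follows from \eqref{back} and \eqref{Wi}. This proves \eqref{crude}.

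Consequently, $r_i^l|\nabla^lF|\leq C\Lambda^{c'}$ on $B(x_0,R_k)$ for $l\leq k$, where $c'=c'(k,p)$. We apply Lemma \ref{lem:heat} once more, with $R=R_k$ and the second term in the minimum, and integrate in time. Since $R_{k+1}=r_{i+1}$, we obtain for $j=k,k+1$
$$
r_i^j\int_{t_i}^{t_{i+1}}\|\nabla^jg\|_{L^\infty(B_{i+1})}\,ds\leq Cr_i\int_{t_i-r_i^2}^{t_{i+1}}(|\nabla g|)_{B_i}\,ds+C\Lambda^{c'}r_i^2.
$$
As $r_i^2\leq t_1$, the integral on the right is at most $C\Lambda$ by \eqref{good}. Adding the contribution of $v^0$, we get \eqref{Vi} with $\alpha_1=\max\{c',1\}+1$ for large $\Lambda$.

\smallskip
{\it Step 3. If $i\leq I$ and \eqref{Vi} holds for all indices less than $i$, then \eqref{Wi} holds for $i$.}
For $i=0$ the hypothesis is empty, so this step also starts the induction. By \eqref{scale} and \eqref{Vi},
$$
\|\nabla^kZ(t_i)\|_{L^\infty(B_i)}\leq q\sum_{l<i}(r_l/\rho)^k\Lambda^{\alpha_1}r_l^{1-k}\leq C\Lambda^{\alpha_1}\rho^{1-k}.
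$$
Since $w(t_i)=e^{\lambda t_i}(w_0-Z(t_i))$ and $w_0\in C^k$, it follows that $r_i^k|\nabla^kw(t_i)|\leq C\Lambda^{\alpha_1}\rho$ on $B_i$. Let $Q$ be the Taylor polynomial of $w(t_i)$ at $x_0$ of degree $k-1$. Then
\begin{equation}\label{taylor}
r_i^j\big|\nabla^j\big(w(t_i)-Q\big)\big|\leq C\Lambda^{\alpha_1}\rho\qquad\text{on}\quad B_i,\quad0\leq j\leq k.
\end{equation}

We now show that $Q$ is almost constant. On $E$ we have $e^{\lambda t_i}\phi_\infty\leq(\rho/r)^kr^{k+1}\leq\rho$. Let $c_0=(V(t_i))_{B_i}/a$. By \eqref{osc}, $|V(t_i)/a-c_0|\leq C\Lambda^2\rho$ in $B_i$ outside a set of measure $|B_i|/(2\Lambda)$. Hence \eqref{wV}, \eqref{good} and \eqref{taylor} show that
$$
|Q-c_0|\leq C\Lambda^{\alpha_1}\rho
$$
on a subset of $E\cap B_i$ of measure at least $|B_i|/(2\Lambda)$. By \eqref{remez} and the equivalence of norms on polynomials, $r_i^j|\nabla^jQ|\leq C\Lambda^{\alpha_1+k}\rho$ on $B_i$ for $j\geq1$. We fix an integer $\alpha\geq\alpha_1+k+p+1$, which is possible because $\alpha_1$ does not depend on $\alpha$. Then \eqref{Wi} follows for large $\Lambda$.

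\smallskip
{\it Step 4. Gain of one derivative.} By \eqref{scale} and \eqref{Vi} with $j=k+1$,
$$
\|\nabla^{k+1}Z(t_I)\|_{L^\infty(B_I)}\leq q\sum_{l<I}(r_l/\rho)^k\Lambda^{\alpha_1}r_l^{-k}=qI\Lambda^{\alpha_1}\rho^{-k}.
$$
For $k=0$ this is trivial, since $Z(t_I)=0$. Moreover, $Z_\infty-Z(t_I)=(r/\rho)^kV(t_I)/a$, and by \eqref{osc} the mean oscillation of this function on $B_I$ is at most $C\Lambda\rho^{-k}r^{k+1}$. So there is a polynomial $P$ of degree at most $k$ such that
$$
(|Z_\infty-P|)_{B_I}\leq\Lambda^{\alpha_2}r^{k+1},\qquad\text{where}\quad\alpha_2=\alpha_1+k\alpha+1,
$$
provided $\Lambda$ is large. The exponent $\alpha_2$ does not depend on $\beta$. On $E$ we have $|w_0-Z_\infty|\leq r^{k+1}$. By \eqref{good} and the Chebyshev inequality,
\begin{equation}\label{flat}
|w_0-P|\leq3\Lambda^{\alpha_2+1}r^{k+1}
\end{equation}
on a subset of $B(x_0,r)$ of relative measure at least $1/(2\Lambda)$.

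\smallskip
{\it Step 5. Conclusion.} We fix $\beta>\alpha$ with $\beta\geq4(\alpha_2+2)$ and $\beta\delta\geq m+2$, where $\delta$ comes from \eqref{irr}. By \eqref{det} and \eqref{flat}, for each good $x_0$ we have $|\cD_rw_0(x_0,y)|\leq r^{k+3/4}$ on a set of $y$ of measure at least $c\Lambda^{-m-1}$. The set of good points therefore has measure at most
$$
C\Lambda^{m+1}\Theta_r(w_0)\leq C\Lambda^{m+1-\beta\delta}\leq C/\Lambda.
$$
Together with Step 1, this gives $|E|\leq C\Lambda^{-1/2}$.
\end{proof}

We turn to the consequences of \eqref{H}. From now on, $\gamma>0$ may decrease from line to line. By \eqref{uw}, we have $u(t)\leq e^{-at/2}$ outside the set $\{\phi_\infty\leq e^{-\lambda t/2}\}$. Hence \eqref{H} implies
\begin{equation}\label{decay}
|K|=0\qquad\text{and}\qquad\|\min\{u(t),1\}\|_{L^n(\Omega)}\leq Ce^{-\gamma t}.
\end{equation}

\begin{lemma}\label{lem:mono}
If \eqref{H} holds, then there are $C,\gamma>0$ such that
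$$
v(s)+Ce^{-\gamma s}\leq v(t)+Ce^{-\gamma t}\qquad\text{a.e. in }\Omega,\quad\text{for all}\quad s\geq t\geq1.
$$
\end{lemma}

\begin{proof}
We first consider the smooth approximations from Section \ref{sec:global} and omit the superscript $j$. The function $y=v_t$ satisfies the Neumann condition and, for $t>0$,
\begin{equation}\label{yeq}
y_t+\cA y+u^py=-pu^qv\,u_t=pu\,(u^qv)(a-u^qv)\leq C_0u,\qquad C_0=pa^2/4.
\end{equation}
Since $Z\leq Ct$, the approximations are uniformly bounded on some interval $[0,T]$ with $0<T\leq1/2$. Testing \eqref{eq2} with $tv_t$ and using \eqref{basic}, we get $\int_0^Tt\|y\|_2^2\,dt\leq C$. So there is $\tau\in[T/2,T]$, depending on $j$, with $\|y(\tau)\|_2\leq C$.

For a constant $\eta\in(0,1]$ we have
$$
C_0u-\eta u^p\leq C_1\eta^{-1/q}\min\{u,1\},
$$
because the left-hand side is negative for $u>(C_0/\eta)^{1/q}$. Let $Y\geq0$ solve
$$
Y_t+\cA Y=C_1\eta^{-1/q}\min\{u,1\},\qquad Y(\tau)=|y(\tau)|.
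$$
Then $(\partial_t+\cA+u^p)(\eta+Y)\geq C_0u$, so $y\leq\eta+Y$ by \eqref{yeq} and the comparison principle. Using \eqref{semi}, we obtain for $t\geq1$
$$
v_t(t)\leq\eta+Ce^{-bt}+C\eta^{-1/q}\int_0^te^{-b(t-s)}\big(1+(t-s)^{-1/2}\big)\|\min\{u(s),1\}\|_n\,ds,
$$
with $C$ independent of $j$ and $\eta$.

We may assume $\gamma<b$ in \eqref{decay}. At time $t$ we choose $\eta=e^{-q\gamma t/p}$. As $j\to\infty$, the functions $\min\{u^j,1\}$ converge uniformly on bounded time intervals. By \eqref{decay}, the limit of the right-hand side is at most $Ce^{-q\gamma t/p}$. It remains to integrate in time and to let $j\to\infty$.
\end{proof}

\begin{lemma}\label{lem:conv}
Assume \eqref{H}, and let $S=\{x:\lim_{t\to\infty}u(x,t)=\infty\}$. Then $S\subset K$, the convergence \eqref{conv} holds, and $\mu_S$ is concentrated on $S$ and has mass $\capa(S)$. If $\capa(S)=0$, then $u$ is bounded on $\bOmega\times[0,\infty)$.
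\end{lemma}

\begin{proof}
{\it The limit of $v$.} By Lemma \ref{lem:mono} and the continuity of $V$, the function $V(x,t)+Ce^{-\gamma t}$, with a suitable $C$, is nonincreasing in $t\geq1$ for every $x\in\bOmega$. So $v_\infty(x)=\lim_{t\to\infty}V(x,t)$ exists at every point, $v_\infty$ is upper semicontinuous, and $0\leq v_\infty\leq\kappa/b$. By \eqref{wV},
\begin{equation}\label{wlow}
a\,w(x,t)\geq V(x,t)\geq v_\infty(x)-Ce^{-\gamma t}\qquad\text{for}\quad t\geq1,
\end{equation}
and
$$
S=K\cap\{v_\infty=0\}.
$$
Lemma \ref{lem:mono} also gives $v(t)\to v_\infty$ in $L^r$ for $r<\infty$. Both $V(t)$ and $\int_t^{t+1}v\,ds$ converge to $v_\infty$ weakly in $H^1$. By the Mazur lemma, convex combinations of the $V(t)$ with $t\to\infty$ converge strongly. Hence the pointwise limit $v_\infty$ is a quasi-continuous representative. For $n=1$ it is continuous, and $S$ is then compact.

{\it The limit of $U$.} Let $\psi$ be smooth with $\partial_\nu\psi=0$. By \eqref{weak}, the function $J(t)=\int\psi\,dU(t)+\int_\Omega\psi v(t)\,dx$ solves
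$$
J'+aJ=\int_\Omega\big(v\,(a\psi-\cA\psi)+\kappa\psi\big)\,dx.
$$
The right-hand side converges as $t\to\infty$, so $aJ$ converges to the same limit. Such functions $\psi$ are dense in $X$ and in $C(\bOmega)$, and the masses are bounded. Therefore $U(t)\to\frac\kappa{ab}\mu$ weakly-$*$, where $\mu\geq0$ and
\begin{equation}\label{mu}
\int\psi\,d\mu=\cE(h,\psi)\quad\text{for}\quad\psi\in X,\qquad h=1-\frac b\kappa v_\infty.
\end{equation}
Since $u\to0$ locally uniformly outside $K$, the measure $\mu$ is supported in $K$.

{\it Identification of the limit.} Fix $\delta>0$ and let $\psi=(v_\infty-\delta)_+$. It is the limit of the functions $(V(s)-\delta)_+\in X$, both pointwise boundedly and weakly in $H^1$. So \eqref{weak} and \eqref{mu} hold for this $\psi$. For large $t$, \eqref{wlow} gives $w(t)\geq\delta/(2a)$ on $\{\psi>0\}$. On that set $U(t)$ has the bounded density $u(t)$, and by \eqref{decay},
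$$
\int\psi\,dU(t)\leq C_\delta\int_\Omega\min\{u(t),1\}\,dx\to0.
$$
We subtract \eqref{weak} at the times $t+1$ and $t$ and let $t\to\infty$. This gives $\cE(v_\infty,\psi)=\kappa\int_\Omega\psi\,dx$, that is, $\int\psi\,d\mu=0$. As $\delta$ is arbitrary, $\mu$ is concentrated on $S$.

We have $h=1$ on $S$. If $g\in H^1$ and $g\geq1$ q.e. on $S$, then
$$
\cE(h,g-h)=\int_S(g-1)\,d\mu\geq0,
$$
so $\cE(g,g)\geq\cE(h,h)$. Hence $h=h_S$, $\mu=\mu_S$, and $\capa(S)=\cE(h,h)=\mu(S)$.

Finally, if $\capa(S)=0$, then $v_\infty=\kappa/b$ almost everywhere. By upper semicontinuity this holds at every point. Then \eqref{wlow} bounds $w$ from below by a positive constant for large $t$, and the monotonicity of $\phi$ gives such a bound for the remaining times.
\end{proof}

It remains to deal with the borderline case in which $u$ is bounded but $K$ is not empty. We show that it is destroyed by lowering $u_0$ slightly near $K$.

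\begin{lemma}\label{lem:border}
Assume that \eqref{H} holds, $u$ is bounded, and $K\neq\emptyset$. Then there are $j\geq0$ and a finite nonempty set $J\subset\mathbb Z^n$ such that $\psi=\sum_{\ell\in J}\chi_{j\ell}$ has the following property. For all sufficiently small $s>0$, the set $K$ corresponding to the data $(u_0-s\psi,v_0)$ is empty.
\end{lemma}

\begin{proof}
Let $J$ consist of those $\ell$ for which $2^{-j}(\ell+[0,1]^n)$ meets $K$. Then $0\leq\psi\leq3^n$, $\psi\geq1$ in a neighborhood of $K$, and $\psi\to0$ outside $K$ as $j\to\infty$. Since $u$ is bounded, \eqref{decay} gives $\int_0^\infty\|u\|_n\,dt<\infty$. By dominated convergence,
$$
\eta_j=\int_0^\infty\|u(t)\psi\|_n\,dt\to0\qquad\text{as}\quad j\to\infty.
$$

We mark the perturbed solution with a hat. The constants $c_1$ and $C$ below do not depend on $j$ or $s$. For small $s$ we have $c_1s\psi\leq\hat w_0-w_0\leq Cs\psi$. Let
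$$
d(t)=\sup_{\tau\leq t}\|\hat Z(\tau)-Z(\tau)\|_\infty,
$$
and consider the maximal time interval on which $d\leq c_1s/2$. There $\hat\phi\geq\phi+c_1s/2$ on $\{\psi\geq1\}$. On the rest of $\bOmega$, the function $\phi_\infty$ is bounded below by a positive number depending on $j$, and $\hat\phi\geq\phi-c_1s/2$. So for $s$ small, depending on $j$,
\begin{equation}\label{hat}
\hat\phi\geq\max\{\phi/2,\ c_1s/2\}\qquad\text{on}\quad\bOmega.
\end{equation}
In particular the perturbed solution is classical on this interval, and
$$
|\hat u^p-u^p|\leq Cu^{p+q}e^{\lambda t}|\hat\phi-\phi|\leq Cu\,e^{\lambda t}\big(s\psi+d(t)\big).
$$
We have $(\partial_t+\cA+\hat u^p)(\hat v-v)=(u^p-\hat u^p)v$. By comparison and \eqref{semi},
$$
\|\hat v(t)-v(t)\|_\infty\leq C\int_0^t\big(1+(t-\tau)^{-1/2}\big)e^{\lambda\tau}\big(s\|u\psi\|_n+\|u\|_n\,d\big)(\tau)\,d\tau.
$$
Multiplying by $e^{-\lambda t}$ and integrating, we get
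$$
d(t)\leq Cs\eta_j+C\int_0^t\|u(\tau)\|_n\,d(\tau)\,d\tau.
$$
The Gronwall lemma gives $d\leq Cs\eta_j$. We fix $j$ with $C\eta_j\leq c_1/4$. Then the interval is $[0,\infty)$, and \eqref{hat} shows that $\hat\phi_\infty>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:random} and \ref{lem:small}, estimate \eqref{H} holds almost surely on $\{u_0>0\}$.

We check that the situation of Lemma \ref{lem:border} has probability zero. With $v_0$ fixed, let $\mathcal O$ be the set of positive $u_0\in C(\bOmega)$ for which $K=\emptyset$. It is open by Theorem \ref{thm:global}. For $j$, $J$, $\psi$ as in the statement of Lemma \ref{lem:border} and an integer $l\geq1$, let
$$
\mathcal B=\{u_0\notin\mathcal O:\ u_0-s\psi\in\mathcal O\text{ for all }s\in(0,1/l]\}.
$$
This is a Borel set, because the condition $u_0-s\psi\in\mathcal O$ for all $s$ in a compact interval is open. Each line in the direction $\psi$ meets $\mathcal B$ in a $1/l$-separated set of parameters. If we condition on all coefficients in \eqref{noise} except $\xi_{j\ell}$, $\ell\in J$, the Fubini theorem shows that $u_0\in\mathcal B$ has probability zero. There are countably many sets $\mathcal B$, and by Lemma \ref{lem:border} they cover the situation in question.

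By Lemma \ref{lem:conv}, almost surely either $K=\emptyset$ or $\capa(S)>0$. If $K=\emptyset$, then $\phi\geq\min\phi_\infty>0$, and (E) follows from \eqref{uw} and \eqref{eq2}.

Let $\capa(S)>0$. Lemma \ref{lem:conv} and \eqref{decay} give all of (P) except the last two assertions. The mass of $U(t)$ tends to a positive number. If $u(t)$ is finite everywhere, this mass is at most
$$
\max\{1,\sup u(t)\}\int_\Omega\min\{u(t),1\}\,dx.
$$
So the exponential growth follows from \eqref{decay}.

Finally, let $k\geq1$, $x_0\in K$ and $B=B(x_0,r)\subset\Omega$. By \eqref{sub}, we have $(Z_\infty)_B\geq Z_\infty(x_0)-Cr^2=w_0(x_0)-Cr^2$. Since $w_0$ is Lipschitz, $(\phi_\infty)_B\leq Cr$, and $\phi_\infty\leq2Cr$ on at least half of $B$. By \eqref{H}, a disjoint family of such balls has at most $Cr^{\gamma-n}$ members. Thus $\dim_H(K\cap\Omega)<n$. As $\overline S\subset K$ and $\dim_H\partial\Omega=n-1$, the proof is complete.
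\end{proof}

\section{Patterns emerging from the Turing instability}\label{sec:turing}

We now decide which case of Theorem \ref{thm:main} occurs near the constant state. Put
$$
b_*=\max\{a,b\},\qquad c_*=(qb_*)^{1/p},
$$
and assume that
\begin{equation}\label{kappa}
\kappa>ac_*+ab_*c_*^{-q}=\frac{pa}q\,c_*.
\end{equation}
For $p=2$ this reads $\kappa^2>4a^2\max\{a,b\}$.

Positive constant steady states are given by $\bar v=a\bar u^{-q}$ and $a\bar u+ab\bar u^{-q}=\kappa$. Under \eqref{kappa} there are two of them, and for $a\leq b$ condition \eqref{kappa} is also necessary for this. Let $(\bar u,\bar v)$ be the one with the larger $\bar u$. Then $\bar u>c_*$. The Jacobian of the kinetics at $(\bar u,\bar v)$ has trace $qa-b-\bar u^p<0$ and determinant $a(\bar u^p-qb)>0$, while its first entry is $qa>0$. So this state is stable under constant perturbations and linearly unstable under all modes of high frequency. This is the Turing instability.

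\begin{theorem}\label{thm:turing}
Assume \eqref{kappa}. The condition
\begin{equation}\label{region}
\max u_0>c_*,\qquad\max u_0+\min v_0>c_*+ac_*^{-q}
\end{equation}
holds in a uniform neighborhood of $(\bar u,\bar v)$. Every generalized solution with data satisfying \eqref{region} obeys $\sup_xu(x,t)\geq c_*$ for all $t\geq0$. Consequently, in Theorem \ref{thm:main}, case {\rm(P)} occurs almost surely on the event that $u_0>0$ and \eqref{region} holds.

In particular, for every $k\geq0$ and all sufficiently small $\varepsilon>0$, the solution starting from $(\bar u+\varepsilon\xi,\bar v)$ converges almost surely to a nonzero singular pattern \eqref{conv}.
\end{theorem}

\begin{proof}
The function $s\mapsto s+as^{-q}$ is increasing for $s\geq c_*$, and $\bar u>c_*$. So $(\bar u,\bar v)$ satisfies \eqref{region}, which is an open condition.

Consider a smooth approximation whose data satisfy \eqref{region}. The functions $M(t)=\max u(t)$ and $m(t)=\min v(t)$ are locally Lipschitz. Evaluating the equations at extremum points, we get for almost every $t$
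$$
M'\geq M^pm-aM,\qquad m'\geq\kappa-bm-M^pm,
$$
and hence $(M+m)'\geq\kappa-aM-bm$. Suppose that $T$ is the first time at which one of the inequalities $M>c_*$ and $M+m>c_*+ac_*^{-q}$ fails.

If $M+m=c_*+ac_*^{-q}$ at time $T$, then $0\leq m\leq ac_*^{-q}$, and by \eqref{kappa},
$$
\kappa-aM-bm\geq\kappa-ac_*-ab_*c_*^{-q}>0.
$$
So $M+m$ is increasing near $T$, a contradiction. Otherwise $M=c_*$ and $m>ac_*^{-q}$ at time $T$. Then $M^pm-aM>0$, so $M$ is increasing near $T$, again a contradiction.

Thus $\min w^j(t)\leq c_*^{-q}$ for all $t$ and large $j$. This inequality passes to the limit and excludes (E).
\end{proof}

\begin{rem}[Generic data in $C^\infty$]
Unbounded growth is also typical in the sense of Baire. Fix a smooth $v_0\geq0$. By Theorem \ref{thm:global}, the set of positive $u_0$ with $|K|<1/l$ is open in the uniform topology. By Lemmas \ref{lem:random} and \ref{lem:small}, it is dense among the positive functions of each space $C^k(\bOmega)$. Hence $|K|=0$, and $u\to0$ almost everywhere, for a residual set of positive $u_0\in C^\infty(\bOmega)$.

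If such data satisfy \eqref{region} and \eqref{kappa} holds, then $u$ is unbounded. Otherwise \eqref{semi} would give $v\to\kappa/b$ uniformly. Then \eqref{wV} would give $\liminf_{t\to\infty}\min w(t)\geq\kappa/(ab)>c_*^{-q}$, contrary to Theorem \ref{thm:turing}. \qed
\end{rem}

\end{document}
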